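\documentclass[12pt]{amsart}

\usepackage{amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jord}{\mathrm{Jord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\abs}[1]{\left|{#1}\right|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[On $\Sp$-distinction in the tempered class]{On $\Sp$-distinction of tempered representations of the quasi-split unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
Mitra and Offen deduced from the M{\oe}glin--Tadi\'c classification that many discrete series representations of the $p$-adic quasi-split unitary group $U_{2n}(E/F)$ are not distinguished by $\Sp_{2n}(F)$. We give a short proof that uses no classification and applies to all tempered representations. This establishes the tempered case of a conjecture of Dijols and Prasad. The proof follows the action of a one-dimensional torus through the induction by which Dijols and Prasad treated cuspidal representations, and produces an exponent that is forbidden by Casselman's criterion.
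\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s_intro}

A smooth complex representation $\pi$ of a $p$-adic group is said to be distinguished by a closed subgroup $H$ when $\Hom_H(\pi,1)\ne 0$. One of the first questions about a symmetric pair is whether any tempered representation has this property (see \cite[\S 1]{Pr}). This note answers it for the quasi-split unitary group $U_{2n}$ attached to a quadratic extension $E/F$ of $p$-adic fields and its subgroup $\Sp_{2n}(F)$. Throughout, $n\ge 1$.

For $L$-packets of $U_{2n}$ of Arthur type, Dijols and Prasad proposed that the existence of an $\Sp_{2n}(F)$-distinguished member is equivalent to $\Sp_{2n}(E)$-distinction of the stable base change \cite[Conjecture 2]{DP}. The base change of a tempered packet is tempered \cite{Mok}, hence generic, and therefore has no symplectic period \cite[Theorem 3.2.2]{HR}. For tempered packets their prediction thus reads as follows.

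\begin{conjecture}[Dijols--Prasad]\label{con dp}
If $\pi$ is an irreducible tempered representation of $U_{2n}$ then $\Hom_{\Sp_{2n}(F)}(\pi,1)=0$.
\end{conjecture}

The cuspidal case was settled in \cite{DP} and in \cite{MO1}, and these works reduce the conjecture to representations with trivial partial cuspidal support. A discrete series representation $\pi$ of this kind is parameterized in \cite{MT} by a finite set $\Jord(\pi)$ and a function $\epsilon_\pi:\Jord(\pi)\to\{\pm1\}$. The elements of $\Jord(\pi)$ are pairs $(\rho,a)$ consisting of a cuspidal representation $\rho$ of a general linear group over $E$ and a positive integer $a$. The main theorem of \cite{MO2} is stated in these terms.

\begin{theorem}[{Mitra--Offen, \cite[Theorem 1]{MO2}}]\label{thm mo}
Consider an irreducible discrete series representation $\pi$ of $U_{2n}$ whose partial cuspidal support is trivial, and a representation $\rho$ that occurs in $\Jord(\pi)$. List the integers $a$ with $(\rho,a)\in\Jord(\pi)$ as $a_1>\cdots>a_r$, put $\epsilon_i=\epsilon_\pi(\rho,a_i)$, and let $s$ be the first index with $\epsilon_s=\epsilon_{s+1}$ (take $s=1$ if $r=1$). Each of the following conditions implies that $\Hom_{\Sp_{2n}(F)}(\pi,1)=0$:
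\begin{enumerate}
\item $s$ is odd;
\item $a_{2i-1}-a_{2i}>2$ for at least one $i\le s/2$;
\item $\epsilon_{s+1}=\epsilon_{s+2}$.
\end{enumerate}
\end{theorem}

The proof in \cite{MO2} combines the M{\oe}glin--Tadi\'c classification, an analysis of the parabolic orbits on $U_{2n}/\Sp_{2n}(F)$ and the combinatorics of a graph of signs. Our proof uses the Fourier transform on $F^{2m}$ and Casselman's criterion. It also makes the hypotheses on $\Jord(\pi)$ and $\epsilon_\pi$ unnecessary.

\begin{theorem}\label{thm temp}
Conjecture \ref{con dp} holds for every $n\ge1$.
\end{theorem}

Discrete series representations are tempered, so Theorem \ref{thm temp} contains Theorem \ref{thm mo}. It also contains the partial result of \cite[\S 7]{MO2} on tempered representations. We know of no earlier proof of it. The results of \cite{MO2} on non-tempered representations are not considered here.

Theorem \ref{thm temp} comes from a property of arbitrary distinguished representations. For $1\le k\le n$ let $Q_k=L_k\ltimes V_k$ be the standard parabolic subgroup of $U_{2n}$ with Levi subgroup $L_k\cong\GL_k(E)\times U_{2n-2k}$, and let ${\bf r}_k$ be the associated normalized Jacquet functor. The maximal split torus in the center of $L_k$ consists of the elements
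\[
d_k(t)=\diag(tI_k,I_{2n-2k},t^{-1}I_k),\qquad t\in F^*.
\]

\begin{theorem}\label{thm exp}
Let $\pi$ be a smooth $\Sp_{2n}(F)$-distinguished representation of $U_{2n}$. Then for some $k\in\{1,\dots,n\}$ the Jacquet module ${\bf r}_k(\pi)$ carries a non-zero linear form $\lambda$ such that
\[
\lambda(d_k(t)v)=\abs{t}_F^{k-2n}\lambda(v),\qquad t\in F^*,\ v\in{\bf r}_k(\pi).
\]
\end{theorem}

The number $k-2n$ is negative, whereas the exponents of a tempered representation are non-negative.

The closest earlier work is \cite[Proposition 3 and Corollary 1]{DP}, and the inductive scheme of our proof is taken from there. Adapting the method of Bernstein and Zelevinsky \cite{BZ}, Dijols and Prasad start with a linear form that is invariant under the stabilizer of a non-zero vector in $\Sp_{2n}(F)$. They expand it along a chain of Heisenberg groups, using at each step that a symplectic group is transitive on non-zero vectors, and conclude that a Jacquet module is non-zero. Similar expansions for general linear groups appear in \cite[\S 9.5]{SV}, \cite{LX} and \cite{Mu}.

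What we add is the observation that the induction can be run with the stabilizer of a \emph{line}. A copy of $F^*$ then survives every step. When the trivial character of a Heisenberg group first appears, this copy has become the torus $d_k(F^*)$, and the character by which it acts can be read off. To carry out a step we evaluate the Fourier transform of a function at a point of an open orbit. This is a familiar way to regularize Whittaker integrals; compare \cite[\S 6.3]{SV} and \cite{LM}.

The note is arranged as follows. Notation is fixed in \S\ref{s_notn}. In \S\ref{s_pre} we state Casselman's criterion, which is the only result from representation theory that the proofs quote, and prove a lemma on Fourier transforms. Theorem \ref{thm exp} is proved in \S\ref{s_ind}, and Theorems \ref{thm mo} and \ref{thm temp} in \S\ref{s_van}.

\begin{remark}
The characteristic of $F$ plays no role in the proofs of Theorems \ref{thm temp} and \ref{thm exp}. They apply to every separable quadratic extension of non-archimedean local fields.
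\end{remark}

\section{Notation}\label{s_notn}

\subsection{The groups}

\subsubsection{}
Write $\abs{\cdot}=\abs{\cdot}_F$ for the normalized absolute value of $F$ and $a\mapsto\bar a$ for the conjugation of $E/F$. Fix a non-trivial character $\psi$ of $F$ and an element $\omega\in E\setminus F$. Define $\eta:E\to F$ by $\eta(a+b\omega)=b$ for $a,b\in F$. We apply $\eta$ to vectors coordinatewise.

\subsubsection{}
Let $w_m$ be the $m\times m$ matrix with ones on the anti-diagonal and zeros elsewhere, and put
\[
J_m=\begin{pmatrix} & w_m\\ -w_m & \end{pmatrix},\qquad
U_{2m}=\{g\in\GL_{2m}(E)\mid {}^t\bar gJ_mg=J_m\}.
\]
Set $H_m=U_{2m}\cap\GL_{2m}(F)=\Sp_{2m}(F)$, $G=U_{2n}$ and $H=H_n$. We denote by $X_m$ and $X_m^*$ the spaces of row and of column vectors of length $2m$ over $F$. For $m\ge1$ the letter $e$ stands for ${}^t(1,0,\dots,0)\in X_m^*$. The elements of $H_m$ have determinant one, and $H_m$ is transitive on $X_m^*\setminus\{0\}$.

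For $0\le k\le n$ put
\[
\iota_k(t,h)=\diag(tI_k,h,t^{-1}I_k)\in H,\qquad t\in F^*,\ h\in H_{n-k}.
\]
Thus $d_k(t)=\iota_k(t,1)$.

\subsubsection{}
Let $N$ be the group of upper triangular unipotent matrices in $G$, with the character
\[
\Psi(u)=\psi\bigl(\eta(u_{1,2}+u_{2,3}+\cdots+u_{n-1,n})\bigr).
\]
For $0\le k\le n$, the map that sends $u\in N$ to its central block $(u_{i,j})_{k<i,j\le 2n-k}$ is a homomorphism. Its kernel is denoted by $N_k$. We obtain normal subgroups
\[
1=N_0\subseteq N_1\subseteq\cdots\subseteq N_n=N.
\]

\subsubsection{}
Let $1\le k\le n$. The unipotent radical $V_k$ consists of the elements of $N_k$ whose upper left $k\times k$ block is $I_k$. Its Lie algebra is the sum of a space of $k\times(2n-2k)$ matrices over $E$, on which $d_k(t)$ acts by $t$, and a copy of the space of hermitian $k\times k$ matrices, on which $d_k(t)$ acts by $t^2$. These have dimensions $4k(n-k)$ and $k^2$ over $F$. Hence the modulus character of $Q_k$ satisfies
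\begin{equation}\label{eq mod}
\delta_{Q_k}^{1/2}(d_k(t))=\abs{t}^{k(2n-k)}.
\end{equation}

\subsubsection{}\label{sss heis}
Let $1\le k\le n$ and $m=n-k$. The Heisenberg group $Y_k\subseteq V_k$ consists of the matrices
\[
y(x,z)=\diag\left(I_{k-1},\begin{pmatrix}1&x&z\\ &I_{2m}&J_m\,{}^t\bar x\\ &&1\end{pmatrix},I_{k-1}\right),
\]
where $x\in E^{2m}$ is a row vector, $z\in E$ and $z-\bar z=xJ_m\,{}^t\bar x$. The middle blocks above are exactly the central blocks of size $2m+2$ of the elements of $N_k$, so
\begin{equation}\label{eq dec}
N_k=N_{k-1}Y_k\qquad\text{and}\qquad V_k=(V_k\cap N_{k-1})Y_k.
\end{equation}

Consider the homomorphism
\[
p:Y_k\to X_m,\qquad p(y(x,z))=\eta(x).
\]
For $x\in X_m$ we have $xJ_m\,{}^tx=0$. It follows that $x\mapsto y(\omega x,0)$ is a continuous section of $p$, and that $\ker p=Y_k\cap H$. In particular $Y_n\subseteq H$. Matrix multiplication gives
\begin{equation}\label{eq conj}
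p(g^{-1}yg)=t^{-1}p(y)h,\qquad g=\iota_k(t,h),\ y\in Y_k.
\end{equation}
If $k<n$ then the only entry of $y\in Y_k$ that contributes to $\Psi(y)$ is $y_{k,k+1}$, so that
\begin{equation}\label{eq psi}
\Psi(y)=\psi(p(y)e),\qquad y\in Y_k.
\end{equation}

\subsection{Representations}
Representations are smooth and complex, and we use the same letter for a representation and its space. For a representation $\pi$ of $G$, the Jacquet module ${\bf r}_k(\pi)$ is the space of $V_k$-coinvariants of $\pi$, on which $L_k$ acts through $\delta_{Q_k}^{-1/2}\pi$.

\section{Preliminaries}\label{s_pre}

\subsection{Exponents of tempered representations}\label{ss cas}
Let $\pi$ be an irreducible representation of $G$ and $1\le k\le n$. The module ${\bf r}_k(\pi)$ is admissible, so it is the direct sum of its generalized eigenspaces under $d_k(F^*)$. The characters of $F^*$ with a non-zero generalized eigenspace are the \emph{exponents} of $\pi$ along $Q_k$. We need one direction of Casselman's criterion \cite[Proposition III.2.2]{Wa}.

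\begin{theorem}[Casselman]\label{thm cas}
If $\pi$ is tempered then every exponent $\chi$ of $\pi$ along $Q_k$ satisfies $\abs{\chi(t)}\le1$ whenever $\abs{t}\le1$. \qed
\end{theorem}

\subsection{Fourier transforms}
Let $m\ge1$ and fix Haar measures on $X_m$ and $X_m^*$. The Fourier transform of a locally constant function $\phi$ on $X_m$ is the distribution $\widehat\phi$ on $X_m^*$ given by
\[
\langle\widehat\phi,f\rangle=\int_{X_m}\phi(x)\left(\int_{X_m^*}f(\xi)\psi(-x\xi)\,d\xi\right)dx,\qquad f\in C_c^\infty(X_m^*).
\]
The inner integral has compact support in $x$, so no growth condition on $\phi$ is required. The map $\phi\mapsto\widehat\phi$ is injective and takes the constant functions onto the multiples of the Dirac distribution at $0$. For $x_0\in X_m$, $t\in F^*$ and $h\in H_m$ the usual rules hold as identities of distributions:
\begin{align}
\phi'(x)&=\phi(x+x_0) &&\Longrightarrow& \widehat{\phi'}(\xi)&=\psi(x_0\xi)\,\widehat\phi(\xi),\label{eq f1}\\
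\phi'(x)&=\phi(t^{-1}xh) &&\Longrightarrow& \widehat{\phi'}(\xi)&=\abs{t}^{2m}\,\widehat\phi(th^{-1}\xi).\label{eq f2}
\end{align}

\begin{lemma}\label{lem four}
Let $\phi$ be a locally constant function on $X_m$ that is invariant under a compact open subgroup $K$ of $H_m$. Then the restriction of $\widehat\phi$ to $X_m^*\setminus\{0\}$ is given by a locally constant function. If this function is zero then $\phi$ is constant.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be a $K$-orbit in $X_m^*\setminus\{0\}$. It is compact, and countably many of its $H_m$-translates cover $X_m^*\setminus\{0\}$. By Baire's theorem it has an interior point, and so it is open.

The distribution $\widehat\phi$ is $K$-invariant by \eqref{eq f2}. The $K$-average of a test function $f$ supported in $\mathcal O$ is $\operatorname{vol}(\mathcal O)^{-1}(\int f)\,1_{\mathcal O}$. Hence $\widehat\phi$ agrees on $\mathcal O$ with the constant $\operatorname{vol}(\mathcal O)^{-1}\langle\widehat\phi,1_{\mathcal O}\rangle$. If all these constants vanish then $\widehat\phi$ is supported at $0$. It is then a multiple of the Dirac distribution, and $\phi$ is constant.
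\end{proof}

\section{An exponent forced by distinction}\label{s_ind}

In this section $\pi$ is any smooth representation of $G$. Put
\[
c_k=(k-1)(2n-k),\qquad\text{so that}\qquad c_1=0\quad\text{and}\quad c_{k+1}=c_k+2(n-k).
\]

\subsection{The inductive step}

\begin{definition}\label{def type}
Let $1\le k\le n$. A linear form $\ell$ on $\pi$ is \emph{of type $k$} if
\begin{enumerate}
\item[(a)] $\ell\circ\pi(u)=\Psi(u)\ell$ for all $u\in N_{k-1}$;
\item[(b)] $\ell\circ\pi(\iota_{k-1}(t,h))=\abs{t}^{c_k}\ell$ for all $t\in F^*$ and $h\in H_{n-k+1}$ such that $he=te$.
\end{enumerate}
\end{definition}

A form of type $1$ is just a form invariant under the stabilizer of the line $Fe$ in $H$. We record two special cases of (b). Taking $t=1$ shows that a form $\ell$ of type $k$ is invariant under $Y_k\cap H$. Since $\iota_k(t,h)=\iota_{k-1}(t,\diag(t,h,t^{-1}))$, it also satisfies
\begin{equation}\label{eq levi}
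\ell\circ\pi(\iota_k(t,h))=\abs{t}^{c_k}\ell\qquad\text{for all }t\in F^*,\ h\in H_{n-k}.
\end{equation}

\begin{proposition}\label{prop step}
Suppose that $\pi$ carries a linear form $\ell$ of type $k$ that is not $Y_k$-invariant. Then $k<n$ and $\pi$ carries a non-zero linear form of type $k+1$.
\end{proposition}

\begin{proof}
The form $\ell$ is invariant under $Y_k\cap H=\ker p$. As $Y_n\subseteq H$, we must have $k<n$. Let $m=n-k$. For $v\in\pi$ define a function $\phi_v$ on $X_m$ by
\[
\phi_v(p(y))=\ell(\pi(y)v),\qquad y\in Y_k.
\]
It is locally constant, because $v$ is smooth and $p$ has a continuous section. We have
\begin{align}
\phi_{\pi(u)v}(x)&=\Psi(u)\,\phi_v(x), && u\in N_{k-1},\label{eq p1}\\
\phi_{\pi(y)v}(x)&=\phi_v(x+p(y)), && y\in Y_k,\label{eq p2}\\
\phi_{\pi(\iota_k(t,h))v}(x)&=\abs{t}^{c_k}\phi_v(t^{-1}xh), && t\in F^*,\ h\in H_m.\label{eq p3}
\end{align}
Indeed, \eqref{eq p1} follows from (a), since for $y\in Y_k$ the element $yuy^{-1}$ lies in $N_{k-1}$ and $\Psi(yuy^{-1})=\Psi(u)$. Equation \eqref{eq p2} holds because $p$ is a homomorphism. For \eqref{eq p3}, write $yg=g(g^{-1}yg)$ with $g=\iota_k(t,h)$ and apply \eqref{eq levi} and \eqref{eq conj}.

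By \eqref{eq p3} and the smoothness of $v$, the function $\phi_v$ is invariant under a compact open subgroup of $H_m$. Lemma \ref{lem four} therefore allows us to define a linear form on $\pi$ by
\[
\ell'(v)=\widehat{\phi_v}(e).
\]

We check that $\ell'$ is of type $k+1$. It transforms by $\Psi$ under $N_{k-1}$ because of \eqref{eq p1}, and under $Y_k$ because of \eqref{eq p2}, \eqref{eq f1} and \eqref{eq psi}. Since $N_k=N_{k-1}Y_k$, this gives (a). From \eqref{eq p3} and \eqref{eq f2} we get
\begin{equation}\label{eq new}
\ell'(\pi(\iota_k(t,h))v)=\abs{t}^{c_k+2m}\,\widehat{\phi_v}(th^{-1}e),\qquad t\in F^*,\ h\in H_m.
\end{equation}
When $he=te$ the right hand side is $\abs{t}^{c_{k+1}}\ell'(v)$, which gives (b).

It remains to see that $\ell'\ne0$. Since $\ell$ is not $Y_k$-invariant, some $\phi_v$ is not constant. By Lemma \ref{lem four} there is $\xi\ne0$ with $\widehat{\phi_v}(\xi)\ne0$. Choose $h\in H_m$ such that $h^{-1}e=\xi$. Then $\ell'(\pi(\iota_k(1,h))v)\ne0$ by \eqref{eq new}.
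\end{proof}

\subsection{Proof of Theorem \ref{thm exp}}
An $H$-invariant linear form is of type $1$. Hence there is a largest $k\in\{1,\dots,n\}$ for which $\pi$ carries a non-zero form $\ell$ of type $k$. By Proposition \ref{prop step}, $\ell$ is $Y_k$-invariant.

The character $\Psi$ is trivial on $V_k\cap N_{k-1}$. Indeed, $u_{i,i+1}=0$ for $i<k$ if $u\in V_k$, and $u_{i,i+1}=0$ for $k\le i<n$ if $u\in N_{k-1}$. It now follows from (a) and \eqref{eq dec} that $\ell$ is $V_k$-invariant, so it descends to a non-zero linear form $\lambda$ on ${\bf r}_k(\pi)$. By \eqref{eq mod} and \eqref{eq levi},
\[
\lambda(d_k(t)v)=\abs{t}^{(k-1)(2n-k)-k(2n-k)}\lambda(v)=\abs{t}^{k-2n}\lambda(v)
\]
for all $t\in F^*$ and $v\in{\bf r}_k(\pi)$. \qed

\begin{remark}
For the trivial representation the process stops at $k=1$, and $\abs{t}^{1-2n}$ is indeed $\delta_{Q_1}^{-1/2}(d_1(t))$. For $k=n$ the character $\abs{t}^{-n}$ is the restriction of $\abs{\det}_E^{-1/2}$ to the scalar matrices in $\GL_n(F)$. This matches the shift by $1/2$ in \cite[Theorem 3]{MO2}.
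\end{remark}

\section{Vanishing in the discrete series and tempered classes}\label{s_van}

\begin{proof}[Proof of Theorems \ref{thm mo} and \ref{thm temp}]
Let $\pi$ be an irreducible $H$-distinguished representation of $G$, and take $k$ and $\lambda$ as in Theorem \ref{thm exp}. Put $\chi(t)=\abs{t}^{k-2n}$. The form $\lambda$ vanishes on the generalized eigenspace in ${\bf r}_k(\pi)$ of every character other than $\chi$. Since $\lambda\ne0$, the character $\chi$ is an exponent of $\pi$ along $Q_k$. But $k-2n<0$, so $\chi(t)>1$ for $\abs{t}<1$. By Theorem \ref{thm cas}, $\pi$ is not tempered.

This proves Theorem \ref{thm temp}. Theorem \ref{thm mo} follows, since the representations it concerns are in the discrete series and hence tempered.
\end{proof}

\begin{remark}
The proof uses only invariance under the stabilizer of the line $Fe$ in $H$. So no irreducible tempered representation of $U_{2n}$ is distinguished even by this parabolic subgroup of $\Sp_{2n}(F)$. The stabilizer of the vector $e$, which is enough for cuspidal representations in \cite{DP}, would not do. For $n=1$ it equals $N$, and the Steinberg representation of $U_2$ has a non-zero $N$-invariant linear form.
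\end{remark}

\begin{thebibliography}{MO2}

\bibitem[BZ]{BZ}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[DP]{DP}
S.~Dijols and D.~Prasad, \emph{Symplectic models for unitary groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1833--1866. Numbering as in arXiv:1611.01621.

\bibitem[HR]{HR}
M.~J. Heumos and S.~Rallis, \emph{Symplectic-Whittaker models for $\mathrm{Gl}_n$}, Pacific J. Math. \textbf{146} (1990), 247--279.

\bibitem[LM]{LM}
E.~Lapid and Z.~Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory \textbf{146} (2015), 448--505.

\bibitem[LX]{LX}
W.~Lu and G.~Xi, \emph{On the relative Langlands duality for $\Sp_{2n}\backslash\GL_{2n+1}$} (with an appendix by Z.~Wang), arXiv:2504.18774.

\bibitem[MO1]{MO1}
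A.~Mitra and O.~Offen, \emph{Vanishing of local symplectic periods for cuspidal representations of the unitary group}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 15--19.

\bibitem[MO2]{MO2}
A.~Mitra and O.~Offen, \emph{On $\Sp$-distinguished representations of the quasi-split unitary groups}, arXiv:1806.04825.

\bibitem[MT]{MT}
C.~M{\oe}glin and M.~Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. \textbf{15} (2002), 715--786.

\bibitem[Mok]{Mok}
C.~P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1108.

\bibitem[Mu]{Mu}
S.~Mukherjee, \emph{Plancherel decompositions and distinctions for $\Sp_{2n}\backslash\GL_{2n+1}$ and $P(\Sp_{2n})\backslash\GL_{2n}$}, arXiv:2610.23737.

\bibitem[Pr]{Pr}
D.~Prasad, \emph{Generic representations for symmetric spaces} (with an appendix by Y.~Sakellaridis), arXiv:1802.01397.

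\bibitem[SV]{SV}
Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Wa]{Wa}
J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}

\end{document}
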